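# Do Try This at Home: Short Proofs of No-Go Theorems for Distributive Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zwart and Marsden proved that the list monad does not distribute over itself, as a case of a general no-go theorem for theories in which the abides equation fails. Their proof passes through an inductive theorem on multiplicative zeroes and two long lemmas on the variables of a normal form.

We give a proof that needs none of these. It consists of one short lemma, three substitutions, and the expansion of a product of two sums. It also dispenses with three of the original hypotheses, so the theorem becomes strictly more general. We include short proofs of the other no-go theorems of the same paper.

## 1 Introduction

Monads model computational effects (Moggi, 1991), and a program usually has more than one effect. The standard way to combine monads $S$ and $T$ is a distributive law

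$$S\circ T\Rightarrow T\circ S,$$

which makes $T\circ S$ a monad (Beck, 1969). Such laws can be constructed in many situations (Manes & Mulry, 2007, 2008; Fujii et al., 2026), but not in all. An argument of Plotkin rules one out for probability and nondeterminism (Varacca & Winskel, 2006), and Klin and Salamanca (2018) adapted it to the powerset monad composed with itself.

Zwart and Marsden (2018, 2022) developed general no-go theorems by working with algebraic presentations. One family extends Plotkin's argument. A second family rests on unit laws. Its central result, the *Lacking Abides* theorem, answered Manes and Mulry's question of whether the list monad distributes over itself. Later work treats containers (Karamlou & Shah, 2024; Purdy & Damato, 2025) and laws of functors over the powerset monad (Goncharov et al., 2026). We know of no simpler proof of Lacking Abides in the later literature.

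The difficult part of that theorem is to show that a unital product in $S$ must distribute over a unital sum in $T$. Zwart and Marsden put $x(y+z)$ into normal form, substitute zero for a variable, and calculate what happens to every part of the normal form. Our observation is that this calculation is unnecessary. **It suffices to look at a part that the substitution leaves unchanged**, since each part is left unchanged either by $y\mapsto 0$ or by $z\mapsto 0$.

### 1.1 Contributions

- We give short proofs of the Times over Plus theorem (Theorem 3.4) and of our main target, the Lacking Abides theorem (Theorem 3.6), under weaker hypotheses.
- We obtain the no-go theorems on idempotence and on constants in a few lines each (Section 3.3).
- We prove the general Plotkin theorem with two renamings of variables and no combinatorial lemma (Section 4).

Section 5 identifies which ideas are inherited and which steps disappear. Numbered references to Zwart and Marsden's results are to the 2018 preprint. None of those results is used in our proofs.

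## 2 Preliminaries

### 2.1 Distributive Laws

All monads are finitary monads on the category of sets.

**Definition 2.1 (Distributive Law).** A distributive law $\lambda: ST\Rightarrow TS$ is a natural transformation such that

$$\lambda\cdot\eta^ST=T\eta^S,\qquad \lambda\cdot\mu^ST=T\mu^S\cdot\lambda S\cdot S\lambda,$$
$$\lambda\cdot S\eta^T=\eta^TS,\qquad \lambda\cdot S\mu^T=\mu^TS\cdot T\lambda\cdot\lambda T.$$

### 2.2 Algebraic View

An algebraic theory $\mathbb T$ is given by operation symbols and equations, and $=_{\mathbb T}$ denotes provable equality. The theory *presents* the monad that sends a set $X$ to the terms over $X$ modulo $=_{\mathbb T}$. For example, the theory of monoids presents the list monad $L$. A term is *closed* if it has no variables. A theory is *consistent* if it does not equate distinct variables.

Let $\mathbb U$ be a theory containing theories $\mathbb S$ and $\mathbb T$. A *separated term* has the form $t(s_1,\dots,s_n)$, where $t$ is a $\mathbb T$-term and the $s_i$ are $\mathbb S$-terms, called its *components*. We discard unused arguments, so that each of the $n\ge 0$ variables of $t$ really occurs in $t$. We write $[s]$ for the $=_{\mathbb S}$-class of $s$, and we allow these classes to serve as variables of $\mathbb T$.

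**Definition 2.2 (Composite Theory).** The theory $\mathbb U$ is a *composite of $\mathbb T$ after $\mathbb S$* if the following hold.

1. *Separation.* Every $\mathbb U$-term is $\mathbb U$-equal to a separated term.
2. *Uniqueness.* If $t(s_1,\dots,s_n)=_{\mathbb U}t'(s'_1,\dots,s'_m)$ for two separated terms, then
$$t([s_1],\dots,[s_n])=_{\mathbb T}t'([s'_1],\dots,[s'_m]).$$

This is the notion used by Zwart and Marsden. They phrase uniqueness through renamings that give two components the same name exactly when they are $\mathbb S$-equal. We simply take the name of $s$ to be $[s]$.

**Theorem 2.3 (Piróg & Staton, 2017, Theorem 5; see also Rosset et al., 2024).** *Let $\mathbb S$ and $\mathbb T$ present $S$ and $T$. If there is a distributive law $ST\Rightarrow TS$, then there is a composite of $\mathbb T$ after $\mathbb S$.*

Like the originals, our no-go theorems are statements about composite theories. Theorem 2.3 serves only to translate them into statements about monads.

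## 3 No-Go Theorems from Units

We use two properties of a theory.

- **(Var)** A term that is provably equal to a variable contains no other variable.
- **(Unit)** There is a binary term with a closed term as a two-sided unit.

We write the terms given by (Unit) multiplicatively in $\mathbb S$ and additively in $\mathbb T$:

$$1x=_{\mathbb S}x=_{\mathbb S}x1,\qquad\qquad 0+x=_{\mathbb T}x=_{\mathbb T}x+0.$$

Neither operation is assumed associative or commutative. Property (Var) implies consistency. In a consistent theory no variable equals a closed term, so a unital binary term contains both of its variables.

**Example 3.1.** If each axiom of a theory has the same variables on both sides, then so does each provable equation, and (Var) holds. Hence the usual theories of lists, multisets, finite sets and binary trees with an empty tree have both properties.

**Remark 3.2.** In Zwart and Marsden's labelling, (Var) is (S2) and (T2), while (Unit) is (S4a) and (T3), (T4a). Their theorem makes three further assumptions, which we do not need:

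- (S1) and (T1): in each theory, a term equal to a closed term is itself closed.
- (S3): every operation symbol of $\mathbb S$ of positive arity has a unit.

### 3.1 Times over Plus

**Lemma 3.3.** *Let $\mathbb S$ and $\mathbb T$ satisfy (Var) and (Unit), and let $\mathbb U$ be a composite of $\mathbb T$ after $\mathbb S$.*

*(a) If a separated term is $\mathbb U$-equal to $y+z$, for distinct variables $y,z$, then each of its components is $\mathbb S$-equal to $y$ or to $z$.*

*(b) Let $t$ be a $\mathbb T$-term whose $i$-th variable occurs in it. Suppose $t(u_1,\dots,u_n)=_{\mathbb U}s$, where $s$ and $u_i$ are $\mathbb S$-terms and the other $u_j$ are arbitrary $\mathbb U$-terms. Then $u_i=_{\mathbb S}s$.*

*Proof.* (a) Let the term be $t(s_1,\dots,s_n)$. Uniqueness gives $t([s_1],\dots,[s_n])=_{\mathbb T}[y]+[z]$, where $[y]\ne[z]$. Substitute $0$ for the variable $[z]$. The right side becomes equal to $[y]$, so by (Var) every $[s_i]$ other than $[z]$ is $[y]$.

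(b) Replace each $u_j$ with $j\neq i$ by an equal separated term. The left side becomes a separated term with $u_i$ among its components. By uniqueness, the variable $[s]$ is $\mathbb T$-equal to a term containing the variable $[u_i]$. By (Var), $[u_i]=[s]$. ∎

**Theorem 3.4 (Times over Plus).** *Let $\mathbb S$ and $\mathbb T$ satisfy (Var) and (Unit). In any composite $\mathbb U$ of $\mathbb T$ after $\mathbb S$,*

$$x(y+z)=_{\mathbb U}xy+xz\qquad\text{and}\qquad (y+z)x=_{\mathbb U}yx+zx.$$

*Proof.* The second equation is the first one for the reversed product, which is also unital. For the first, choose a separated form

$$x(y+z)=_{\mathbb U}t(s_1,\dots,s_n).\tag{1}$$

*Step 1: no component contains both $y$ and $z$.* Substitute $1$ for $x$ in (1). The left side becomes equal to $y+z$, so by Lemma 3.3(a) each $s_i[1/x]$ is $\mathbb S$-equal to $y$ or to $z$. By (Var) it omits $z$ or $y$, and therefore so does $s_i$.

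*Step 2: each component equals $xy$ or $xz$.* Suppose $s_i$ omits $z$, and substitute $0$ for $z$ in (1). The left side becomes equal to $xy$, and $s_i$ is unchanged. Lemma 3.3(b) gives $s_i=_{\mathbb S}xy$. In the same way, if $s_i$ omits $y$ then $s_i=_{\mathbb S}xz$.

*Step 3: the outer term is the sum.* By Step 2, identifying variables of $t$ gives a $\mathbb T$-term $r(y,z)$ with

$$x(y+z)=_{\mathbb U}r(xy,xz).$$

Substituting $1$ for $x$ yields $y+z=_{\mathbb U}r(y,z)$. Hence $r(xy,xz)=_{\mathbb U}xy+xz$. ∎

**Example 3.5 (Lists).** When both theories are monoids, the right side of (1) is a list of words. Setting $x=1$ shows that it consists of two words, the first without $z$ and the second without $y$. Setting $z=0$ shows that the first is $xy$, and setting $y=0$ shows that the second is $xz$.

### 3.2 Lacking the Abides Property

The *abides* equation, in four distinct variables, is

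$$(a+b)+(c+d)=(a+c)+(b+d).\tag{2}$$

Its failure in $\mathbb T$ is Zwart and Marsden's property (T4b). By Remark 3.2, the next result therefore contains their Theorem 4.17.

**Theorem 3.6 (No-Go Theorem: Lacking Abides).** *Let $\mathbb S$ and $\mathbb T$ satisfy (Var) and (Unit). If (2) does not hold in $\mathbb T$, then there is no composite of $\mathbb T$ after $\mathbb S$.*

*Proof.* Suppose $\mathbb U$ is a composite. Then

$$\begin{aligned}
&(x_1y_1+x_1y_2)+(x_2y_1+x_2y_2)\\
=_{\mathbb U}\;&\quad\{\text{Theorem 3.4, collecting the } y_j \text{ and then the } x_i\}\\
&(x_1+x_2)(y_1+y_2)\\
=_{\mathbb U}\;&\quad\{\text{Theorem 3.4, expanding } y_1+y_2 \text{ and then } x_1+x_2\}\\
&(x_1y_1+x_2y_1)+(x_1y_2+x_2y_2).
\end{aligned}$$

The four classes $[x_iy_j]$ are distinct: setting $y_1=y_2=1$ recovers $x_i$, setting $x_1=x_2=1$ recovers $y_j$, and $\mathbb S$ is consistent. Uniqueness therefore gives (2) in $\mathbb T$, a contradiction. ∎

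As in the Eckmann–Hilton argument, (2) makes a unital operation commutative (put $a=d=0$) and associative (put $c=0$). With Theorem 2.3, this gives a convenient form of the result.

**Corollary 3.7.** *Let $S$ and $T$ be presented by theories satisfying (Var) and (Unit). If there is a distributive law $ST\Rightarrow TS$, then $+$ is commutative and associative.*

**Example 3.8 (The List Monad).** Concatenation is not commutative, so there is no distributive law $LL\Rightarrow LL$.

**Example 3.9 (Beyond the Original Hypotheses).**

1. Let $S$ be the monad of monoids with an involution. Its unary operation violates (S3), but Example 3.1 applies. So there is no distributive law $SL\Rightarrow LS$.
2. Let $T$ be the monad of monoids with an absorbing element $\infty$, so that $TX=LX+\{\infty\}$. The equation $x+\infty=\infty$ violates (T1). Property (Var) holds, because a term containing $\infty$ denotes $\infty$ and any other term denotes the list of its variables. So there is no distributive law $LT\Rightarrow TL$.

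**Counterexample 3.10.** The unit of $\mathbb T$ cannot be omitted. Non-empty lists satisfy (Var) and fail (2), yet there is a distributive law $LL^+\Rightarrow L^+L$ (Manes & Mulry, 2007).

### 3.3 Idempotence and Constants

The next two results contain Zwart and Marsden's Theorem 4.24 and Corollary 4.7.

**Theorem 3.11 (No-Go Theorem: Idempotence and Units).** *Let $\mathbb S$ and $\mathbb T$ satisfy (Var) and (Unit), and suppose $xx=_{\mathbb S}x$. Then there is no composite of $\mathbb T$ after $\mathbb S$.*

*Proof.* In a composite, Theorem 3.4 gives

$$y+z=_{\mathbb U}(y+z)(y+z)=_{\mathbb U}(yy+yz)+(zy+zz).$$

By Lemma 3.3(a), $yz$ is $\mathbb S$-equal to $y$ or to $z$. It contains both variables, which contradicts (Var). ∎

**Theorem 3.12 (No-Go Theorem: Too Many Constants).** *Let $\mathbb S$ satisfy (Unit). Let $\mathbb T$ satisfy (T1) and have constants $c,c'$ that are not $\mathbb T$-equal. Then there is no composite of $\mathbb T$ after $\mathbb S$.*

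*Proof.* In a composite, choose a separated form $xc=_{\mathbb U}t(s_1,\dots,s_n)$ and substitute $1$ for $x$. By uniqueness and (T1), $t$ is closed and equal to $c$. Thus $xc=_{\mathbb U}c$, and symmetrically $c'x=_{\mathbb U}c'$. Then $c=_{\mathbb U}c'c=_{\mathbb U}c'$, and uniqueness gives $c=_{\mathbb T}c'$, a contradiction. ∎

In place of (Unit), the original statement assumes (S3) and a term with at least two variables. Such a term contains a symbol $\phi$ of arity at least two. If $e$ is its unit, then $\phi(x,y,e,\dots,e)$ witnesses (Unit).

## 4 The General Plotkin Theorem

This section is independent of Section 3. Following Zwart and Marsden, call a set of terms *universal* if it meets every class of provably equal terms. Call it *stable* if it is closed under substituting variables for variables. The following is their Theorem 3.12, whose case $m=n=2$ is their Theorem 3.5.

**Theorem 4.1.** *Let $\mathbb P$ and $\mathbb V$ be consistent theories, with stable universal sets of terms $T_{\mathbb P}$ and $T_{\mathbb V}$. Let $p=p(x_1,\dots,x_m)$ be a $\mathbb P$-term, $v=v(y_1,\dots,y_n)$ a $\mathbb V$-term, and $\sigma$ a permutation of $\{1,\dots,m\}$ without fixed points. Assume:*

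- *(P1) $p(x_{\sigma(1)},\dots,x_{\sigma(m)})=_{\mathbb P}p$.*
- *(P2) $p(x,\dots,x)=_{\mathbb P}x$.*
- *(P3) A term of $T_{\mathbb P}$ equal to $p$ has its variables among $x_1,\dots,x_m$.*
- *(V1) $v(y,\dots,y)=_{\mathbb V}y$.*
- *(V2) A term of $T_{\mathbb V}$ equal to a variable contains no other variable.*
- *(V3) A term of $T_{\mathbb V}$ equal to $v$ contains at least two variables.*

*Then there is no composite of $\mathbb P$ after $\mathbb V$.*

Consistency costs nothing here. The original proof also assumes it for $\mathbb P$, and for $\mathbb V$ it follows from (V2) and (V3).

*Proof.* Suppose $\mathbb U$ is a composite. Take distinct variables $a^j_i$, for $1\le j\le n$ and $1\le i\le m$, and separate:

$$v\big(p(a^1_1,\dots,a^1_m),\dots,p(a^n_1,\dots,a^n_m)\big)=_{\mathbb U}q(v_1,\dots,v_k).\tag{3}$$

By universality we may take $q\in T_{\mathbb P}$ and all $v_l\in T_{\mathbb V}$. By stability we may assume that the $v_l$ contain only variables $a^j_i$, renaming any others to $a^1_1$.

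First apply the renaming $f(a^j_i)=y_j$. By (P2), the left side of (3) becomes equal to $v$. By uniqueness, the variable $[v]$ is $\mathbb P$-equal to $q([v_1[f]],\dots,[v_k[f]])$. Since $\mathbb P$ is consistent, $[v]$ occurs in this term, so $v_l[f]=_{\mathbb V}v$ for some $l$. By stability and (V3), this $v_l$ contains variables $a^j_i$ and $a^{j'}_{i'}$ with $j\ne j'$.

Since $\sigma(i)\neq i$, we can choose $\tau\in\{\mathrm{id},\sigma\}$ with $\tau(i)\ne i'$. Define a second renaming by

$$g(a^j_h)=x_{\tau(h)},\qquad g(a^{j''}_h)=x_h\quad\text{for } j''\ne j.$$

By (P1) and (V1), $g$ makes the left side of (3) equal to $p$. Uniqueness gives

$$q([v_1[g]],\dots,[v_k[g]])=_{\mathbb P}p([x_1],\dots,[x_m]),$$

where the $[x_h]$ are distinct. By stability and (P3), $v_l[g]$ is $\mathbb V$-equal to some $x_h$. But $v_l[g]$ lies in $T_{\mathbb V}$ and contains the distinct variables $x_{\tau(i)}$ and $x_{i'}$. This contradicts (V2). ∎

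## 5 Comparison with the Original Proofs

Much of the strategy is Zwart and Marsden's: the use of composite theories, the reduction to Times over Plus, the substitution of units into a separated form of $x(y+z)$, and the double expansion. The last is also the classical proof that addition in a unital ring is commutative.

The saving lies between separation and the equation $x(y+z)=xy+xz$. After substituting $0$ for a variable, the original proof needs an explicit separated form of the result. It therefore proves in advance that $0$ annihilates every $\mathbb S$-term in which it appears. Lemma 3.3(b) needs only the *existence* of a separated form for the components that change, and the definition of a composite supplies that.

| Task | Zwart and Marsden (2018) | This paper |
|---|---|---|
| Show that $0$ annihilates all $\mathbb S$-terms | Lemma 4.3, Corollary 4.4, Theorem 4.5 (induction) | Not needed |
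| Show that $x$ occurs in every component, and that both $y$ and $z$ appear | Lemma 4.11 | Not needed |
| Show that no component contains both $y$ and $z$ | Lemma 4.11 | Step 1 |
| Identify the components | Lemma 4.12, using all of the above | Step 2 |
| Identify the outer term | Theorem 4.13 | Step 3 |
| Hypotheses (S1), (S3), (T1) | Used | Not needed |

Theorem 3.11 keeps the original calculation but shortens its ending. Theorem 3.12 is the argument of their Lemma 4.3, applied directly to a binary term.

In Section 4, the term in (3) and the types of renaming come from Plotkin's argument as generalized by Zwart and Marsden. We only reverse their order. The original bounds the variables of every component using $n$ renamings and an inductive intersection lemma, and then applies one more renaming. Finding the offending pair of variables first leaves a single renaming to perform.

## 6 Conclusion and Future Work

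The Lacking Abides theorem needs just two properties of each theory, and its proof needs neither induction on terms nor multiplicative zeroes. The argument uses (Var) for $\mathbb S$, beyond consistency, only in Step 1 of Theorem 3.4. We do not know whether consistency of $\mathbb S$ alone is enough for Theorem 3.6.
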